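\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\gt}{g^{\mathrm{top}}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Knots of low genus in rational homology balls]{Knots of low genus in every rational homology ball with nontrivial homology}
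\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq1$ we construct knots of $4$-genus $3g$ whose genus in the $\Z/2\Z$ homology ball $\Spin(L(3,1))^\circ$ is $g$, and we make the analogous computation for all spun lens spaces. We then show that every smooth rational homology ball $W$ with boundary $S^3$ and $H_1(W)\neq0$ lowers the genus of some knots by an arbitrarily large amount, and by a definite proportion. The genera of knots in $W$ determine the exponent of $H_1(W)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a compact oriented $4$-manifold with boundary $S^3$. For a knot $K\subset S^3$, let $g_W(K)$ be the least genus of a smooth oriented surface in $W$ bounded by $K$, and let $\gt_W(K)$ be its locally flat analogue. For $W=B^4$ we write $g_4$ and $\gt_4$. One always has $g_W\leq g_4$. Interest in when this inequality is strict comes in part from the proposal of \cite{FGMW} to detect an exotic homotopy ball in this way.

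For rational homology balls it can be strict. Strongly negative amphichiral knots bound disks in a rational homology ball with first homology $\Z/2\Z$ \cite{Kaw,Lev}, and their $4$-genera are unbounded \cite{Mil}. Sliceness can even distinguish two such balls \cite{LP}. Much less is known in the absence of $2$-torsion.

\begin{question}[\cite{Lev,MM}]\label{q:disk}
Can a knot that is not slice bound a disk in a rational homology ball whose first homology has odd order?
\end{question}

McDonald and Miller \cite{MM} studied the version of this question for surfaces of positive genus. Write $Z^\circ$ for a closed manifold $Z$ with an open ball removed. For a lens space $L$, let $\Spin(L)$ be the rational homology sphere obtained from $L\times S^1$ by surgery on $\{\mathrm{pt}\}\times S^1$ with the product framing. The main theorem of \cite{MM} concerns $W=\Spin(L(3,1))^\circ$, and states that there are knots with $g_W\leq1$ and $g_4\geq2$. A second theorem there gives knots with $g_W\leq 2m$ and $g_4\geq3m$. These statements suggest the following.

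\begin{question}\label{q:which}
Which rational homology balls lower the genus of some knot, and by how much?
\end{question}

Our first result determines both genera exactly for a family of knots attached to an arbitrary lens space.

\begin{theorem}\label{thm:lens}
Let $L$ be a lens space with $|\pi_1(L)|=p\geq2$, let $W=\Spin(L)^\circ$, and let $k\geq1$ be such that $pk$ is even. There are infinitely many knots $K$ with
\[
g_W(K)=\gt_W(K)=\frac{(p-2)k}{2}
\qquad\text{and}\qquad
g_4(K)=\gt_4(K)=\frac{pk}{2}.
\]
Moreover, $\gt_{W'}(K)\geq pk/2-1$ for every topological rational homology ball $W'$ with boundary $S^3$ such that $H_1(W')$ has no element of order $p$.
\end{theorem}

Taking $p=3$ and $k=2g$ gives knots of genus $g$ in $\Spin(L(3,1))^\circ$ and genus $3g$ in $B^4$. In particular, a knot of genus one in a $\Z/2\Z$ homology ball can have $4$-genus three. Theorem~\ref{thm:lens} also confirms the expectation in \cite[Remark 1.6]{MM} that every spun lens space lowers the genus of some knot.

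Our second result shows that the ball need not be chosen at all.

\begin{theorem}\label{thm:all}
Let $p\geq2$, and let $W$ be a smooth compact oriented $4$-manifold with boundary $S^3$ such that $H_2(W)$ surjects onto $\Z/p\Z$. There are $\varepsilon>0$ and knots $K_1,K_2,\dots$ such that
\[
\gt_{W'}(K_j)\geq(1+\varepsilon)\,g_W(K_j)+j
\]
for every $j$ and every topological rational homology ball $W'$ with boundary $S^3$ such that $H_1(W')$ has no element of order $p$.
\end{theorem}

A rational homology ball with boundary $S^3$ has $H_2\cong H_1$. Thus we obtain an answer to the first part of Question~\ref{q:which} for all balls other than integer homology balls.

\begin{corollary}\label{cor}
Let $W$ and $W'$ be smooth rational homology balls with boundary $S^3$.
\begin{enumerate}
\item If $H_1(W)\neq0$, then $\gt_4-g_W$ takes arbitrarily large values.
\item If $g_{W'}-g_W$ is bounded above, then the exponent of $H_1(W)$ divides that of $H_1(W')$. In particular, the function $g_W$, known only up to bounded error, determines the exponent of $H_1(W)$.
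\end{enumerate}
\end{corollary}

For example, knot genera distinguish $\Spin(L(9,1))^\circ$ from every ball whose first homology is an elementary abelian $3$-group. Theorem~\ref{thm:all} also contains the result of \cite{MM} that $g_4-g_{(T^4)^\circ}$ is unbounded.

\begin{remark}
We do not answer Question~\ref{q:disk}. Nor do we know whether the ratio $g_4/g_W$ can exceed $3$ when $|H_1(W)|$ is odd.
\end{remark}

\begin{remark}
Our proofs do not use the computations of \cite{MM}, one of which appears to need correction. Lemma 3.9(3) of that paper asserts that no surjective character to $\Z/9\Z$ satisfies $\chi(z_0)=0$ and $\chi(z_i)=\pm\chi(z_i')$ for $1\le i\le 4$. By the formulas given there, the character $(y_9,y_{11},y_{13},y_{15})\mapsto(0,1,0,0)$ sends $z_0$ to $0$ and the pairs $(z_i,z_i')$ to $(1,1)$, $(8,1)$, $(4,4)$, $(4,5)$. Theorem~\ref{thm:lens} gives independent proofs of the two theorems of \cite{MM} that rely on this lemma.
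\end{remark}

Several ingredients come from earlier work. Inserting a tangle together with its mirror image, and infecting both by knots with rapidly growing signatures, is the method of \cite{Mil,MM}. Our lower bound descends from Gilmer's \cite{Gil}, but uses $L^2$-signatures in place of Casson--Gordon signatures, as in \cite{Cha08,CMP}. That a rational homology ball introduces a root of the Alexander variable is familiar from rational concordance \cite{Cha07}. We control twisted cohomology by Przytycki's $t_n$-moves \cite{Prz}. The way these fit together is as follows. Signatures force certain twisted cohomology classes to have proportional restrictions to the two feet of each $1$-handle of $W$. If there were too many such classes, the constants of proportionality would yield a $p$-th root in a field that does not contain one.

Section~\ref{sec:construction} builds the knots and their surfaces. Section~\ref{sec:lower} proves the lower bound and deduces Theorems~\ref{thm:lens} and~\ref{thm:all}. All $3$- and $4$-manifolds are connected and oriented, and homology has integer coefficients unless others are indicated.

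\section{Construction of knots and surfaces}\label{sec:construction}

\subsection{General construction}

Let $Z$ be a closed smooth $4$-manifold. Let $Z_1\subset Z$ consist of a $4$-ball and $m\geq1$ one-handles $B_i\times[0,1]$, where $B_i$ is a $3$-ball with boundary $S_i$. Let $V$ be the closure of $Z\smallsetminus Z_1$ and put $Y=\partial V$. Then $Z^\circ=V\cup\bigcup_i(B_i\times[0,1])$, and
\[
Y=Y_0\cup\bigcup_i (S_i\times[0,1]),
\qquad
S^3=\partial Z^\circ=Y_0\cup\bigcup_i (B_i\times\{0,1\}),
\]
where $Y_0$ is a $3$-sphere with $2m$ open balls removed. Links in $Y$ will always meet $S_i\times[0,1]$ in vertical arcs, which we regard as crossings with $S_i$.

\begin{definition}
Let $\Lambda\subset Y$ be an oriented link. A \emph{filling} of $\Lambda$ is a collection $T$ of tangles $T_i\subset B_i$ without closed components, such that $\partial T_i=\Lambda\cap S_i$ and each arc joins two crossings of opposite sign. It determines an oriented link
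\[
\Lambda(T)=(\Lambda\cap Y_0)\cup\bigcup_i(T_i\times\{0,1\})\subset S^3.
\]
\end{definition}

\begin{lemma}\label{lem:surface}
Suppose that $\Lambda$ bounds an oriented surface $G\subset V$ without closed components, and let $T$ be a filling with $\nu$ arcs in total. Then $\Lambda(T)$ bounds an oriented surface in $Z^\circ$ without closed components and with Euler characteristic $\chi(G)-\nu$.
\end{lemma}

\begin{proof}
Take $G\cup\bigcup_i(T_i\times[0,1])$, which is $G$ with $\nu$ oriented bands attached.
\end{proof}

The number $\nu$ depends only on $\Lambda$, so we may change the filling at no cost in Euler characteristic. We begin with a filling that produces a large unlink.

\begin{construction}\label{con:double}
Let $G_0\subset V$ be a properly embedded oriented surface without closed components and with boundary $\Lambda_0\neq\emptyset$. Let $\Delta_1,\dots,\Delta_d$ be disjoint properly embedded disks in $V\smallsetminus G_0$. Suppose that $\alpha_j=\partial\Delta_j$ has $\ell_j\geq2$ crossings with the spheres $S_i$, and put $\ell=\sum_j\ell_j$. Let $T^0$ be a filling of $\Lambda_0$ obtained by pushing into the $B_i$ a collection of disjoint arcs in the $S_i$ that miss all the $\alpha_j$.

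Choose thin neighborhoods $\Delta_j\times D^2$ and disjoint arcs $I_a\subset\operatorname{int}D^2$, indexed by $a\in\Z/k\Z$. Set
\[
G_k=G_0\cup\bigcup_{j,a}(\Delta_j\times\partial I_a),
\qquad \Lambda_k=\partial G_k,
\]
where the two disks $\Delta_j\times\partial I_a$ are oppositely oriented. Number the crossings of $\alpha_j$ in order by $b=1,\dots,\ell_j$. At the $b$-th crossing, the annulus $\alpha_j\times I_a$ meets some $S_i$ in an arc. Push this arc slightly into $B_i$ and call it $t(j,a,b)$. Adding all these arcs to $T^0$ gives a filling $T^k$ of $\Lambda_k$ by boundary parallel tangles.

The spheres cut $\alpha_j\times I_a$ into $\ell_j$ rectangles. These rectangles show that $\Lambda_k(T^k)$ is the split union of $\Lambda_0(T^0)$ and an unlink with $k\ell$ components. Let $U(j,a,b)$ be the component that runs from crossing $b$ to crossing $b+1$, with $b$ read modulo $\ell_j$. The two copies of $t(j,a,b)$ in $S^3$ lie on $U(j,a,b-1)$ and $U(j,a,b)$.
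\end{construction}

To turn this link into a knot, fix an odd integer $n\geq3$. An \emph{$n$-move} inserts $n$ half twists of one sign into two parallel, coherently oriented strands in a small ball. We only allow such moves, and the isotopies that prepare them, away from the spheres $S_i\times\{0,1\}$. Any two strands in $Y_0$, or in the same $B_i$, can be brought into position for an $n$-move. An $n$-move on $T_i$ changes $\Lambda(T)$ by two $n$-moves, one in each copy of $B_i$.

Because $n$ is odd, an $n$-move between different components merges them. Given a collection of $n$-moves in disjoint balls, form the graph with a vertex for each link component and an edge for each move. If this graph is a forest, then the new link has one component for each tree.

\subsection{Examples in spun lens spaces}\label{sec:lens}

Let $L=\Omega\cup\Omega'$ be a genus one Heegaard splitting, where $|\pi_1(L)|=p\geq2$, and let $\kappa$ be the core of $\Omega=S^1\times D^2$. Take
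\[
Z=L\times(\mathbb R/4\Z),\qquad Z_1=\Omega\times[-1,1]\cong S^1\times B^3.
\]
Thus $m=1$ and $B_1=D^2\times[-1,1]$. Let $G_0$ be the annulus $\kappa\times[1,3]$. Its boundary $\Lambda_0$ crosses $S_1$ twice, with opposite signs. So $T^0$ is a single arc $t_\infty$, and $U_\infty=\Lambda_0(T^0)$ has one component. Let $d=1$, and let $\Delta_1$ be a meridian disk of $\Omega'\times\{0\}$. Its boundary $\alpha$ crosses $S_1$ exactly $p$ times, always in the same direction. We apply Construction~\ref{con:double} and omit the index $j$.

\begin{proposition}\label{prop:lens}
Suppose that $pk$ is even.
\begin{enumerate}
\item For every odd $n\geq3$, there is a filling $T$, obtained from $T^k$ by $n$-moves, such that $\Lambda_k(T)$ is a knot.
\item If $T'$ is any filling such that $K=\Lambda_k(T')$ is a knot, then
\[
g_{\Spin(L)^\circ}(K)\leq(p-2)k/2
\qquad\text{and}\qquad g_4(K)\leq pk/2.
\]
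\end{enumerate}
\end{proposition}

\begin{proof}
(1) In one copy of $B_1$, every arc $t(a,b)$ lies on $U(a,b-1)$, and in the other it lies on $U(a,b)$. Perform a move between $t_\infty$ and $t(a,b)$ for every $a$ and every even $b\in\{1,\dots,p\}$. This joins $U_\infty$ to both $U(a,b-1)$ and $U(a,b)$. If $p$ is even, the resulting graph is a spanning tree. If $p$ is odd, only the vertices $U(a,p)$ remain isolated. In that case $k$ is even, so we may group the indices into pairs $(a,a')$. For each pair, perform a move between $t(a,p)$ and $t(a',1)$. It joins $U(a,p-1)$ to $U(a',p)$ and $U(a,p)$ to $U(a',1)$, and we again obtain a spanning tree. The resulting link is a knot, and in particular the new tangle has no closed components.

(2) Lemma~\ref{lem:surface} gives a connected surface $F\subset Z^\circ$ bounded by $K$, with $\chi(F)=2k-(pk+1)$. Its genus is $1+(p-2)k/2$. It meets $L\times\{2\}$ transversely in the circle $\kappa\times\{2\}$. This circle is nonzero in $H_1(Z)$, so it does not separate $F$. Choose a simple closed curve $\gamma\subset F$ crossing it once. Then $\gamma$ is nonseparating and projects to a generator of $H_1(S^1)$.

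Writing $L=L(p,r)$, the circle action
\[
\vartheta\cdot[z_1,z_2]=[e^{i\vartheta/p}z_1,e^{ir\vartheta/p}z_2],
\qquad \vartheta\in\mathbb R/2\pi\Z,
\]
has orbits that generate $\pi_1(L)$. Hence a power of the diffeomorphism $(y,\vartheta)\mapsto(\vartheta\cdot y,\vartheta)$ of $L\times S^1$ takes $\gamma$ to a curve homotopic, and so isotopic, to $\{\mathrm{pt}\}\times S^1$. One of the two surgeries on $\gamma$ therefore yields $\Spin(L)$. Since $\pi_1SO(2)\to\pi_1SO(3)$ is onto, either framing is realized by a neighborhood $\gamma\times D^3$ that meets $F$ in $\gamma\times D^1$. Replacing this pair by $(D^2\times S^2,D^2\times S^0)$ gives a surface of genus $(p-2)k/2$ in $\Spin(L)^\circ$.

For the second inequality, identify $Y_0$ with $S^2\times[0,1]$ using the product structure on $Y=S^1\times S^2$. Cut across each of the $pk$ rectangles by a band move, and retract the halves. What remains of $\Lambda_k\cap Y_0$ is the two vertical strands of $\Lambda_0$, together with small caps at both boundary spheres. Another $pk$ band moves join these caps so that all strands are vertical. The link is now the double of $T'$, which bounds the $pk+1$ disks $T'\times[0,1]$ in $B^3\times[0,1]$. So $K$ bounds a connected oriented surface in $B^4$ with Euler characteristic $(pk+1)-2pk=1-pk$.
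\end{proof}

\subsection{Examples in an arbitrary $4$-manifold}\label{sec:any}

Let $W$ be as in Theorem~\ref{thm:all} and put $Z=W\cup B^4$. Choose a handle decomposition of $Z$ whose only $0$-handle is this ball and which has at least one $1$-handle. Let $Z_1$ be the union of the $0$- and $1$-handles, and let $\Delta_1,\dots,\Delta_d$ be the cores of all the $2$-handles. By isotoping the attaching circles, we arrange that $\ell_j\geq2$ for all $j$.

Fix a surjection $\varpi\colon H_2(Z)=H_2(W)\to\Z/p\Z$ and a cellular cycle $\xi=\sum_j\xi_j\Delta_j$ with $\varpi(\xi)=1$. Let $G_0$ consist of $|\xi_j|$ parallel copies of each $\Delta_j$, oriented by the sign of $\xi_j$. Since $\xi$ is a cycle, $\Lambda_0$ crosses each $S_i$ algebraically zero times. Thus we can choose $T^0$ as in Construction~\ref{con:double}. Below, $O(1)$ denotes a quantity bounded independently of $k$.

\begin{proposition}\label{prop:any}
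Fix an odd $n\geq3$. For each prime $k>\max_j\ell_j$, there are a link $\Lambda_k'\subset Y$ and a filling $T$ with the following properties.
\begin{enumerate}
\item $\Lambda_k'(T)$ is a knot obtained from $\Lambda_k(T^k)$ by $n$-moves.
\item Every knot of the form $\Lambda_k'(T')$ bounds a smooth surface in $W$ of genus $\gamma_k$, where $2\gamma_k=k(\ell-2d)+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $j$, each $b\in\{1,\dots,\ell_j\}$, and each two-element subset $\{a,b-a\}$ of $\Z/k\Z$, perform a move between $t(j,a,b)$ and $t(j,b-a,b)$. Each resulting edge joins two components with the same first and third indices.

Fix $j$ and $b$, and let $b'\in\{1,\dots,\ell_j\}$ be the crossing after $b$. The edges on the $k$ vertices $U(j,a,b)$ are given by the reflections $a\mapsto b-a$ and $a\mapsto b'-a$. Each reflection supplies $(k-1)/2$ edges. Their composite is a nonzero translation of $\Z/k\Z$, so this graph is connected. Having $k-1$ edges, it is a tree.

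Call the new filling $T$. The number of components of $\Lambda_k(T)$ is $\ell$ plus that of $\Lambda_0(T^0)$, and so is independent of $k$. Merge these components by $O(1)$ further $n$-moves in $Y_0$. These change $\Lambda_k$ into a link $\Lambda_k'$. An $n$-move consists of $n$ oriented band moves, so $\Lambda_k'$ bounds a surface in $V$ without closed components and with Euler characteristic $2kd+O(1)$. Every filling of $\Lambda'_k$ has $k\ell+O(1)$ arcs, and Lemma~\ref{lem:surface} gives (2).
\end{proof}

\section{Lower bounds for genus in rational homology balls}\label{sec:lower}

\subsection{Matched cohomology classes}

Let $\F$ be a field and let $u\in\F^\times\smallsetminus\{1\}$. For a link $\cL=\Lambda(T)$, let $\F_u$ be the rank one local system on $S^3\smallsetminus\cL$ on which every positive meridian acts by $u$. Put
\[
C_u(\cL)=H^1(S^3\smallsetminus\cL;\F_u).
\]
The punctured sphere $S_i^*=S_i\smallsetminus\Lambda$ has two copies in $S^3\smallsetminus\cL$. A positive meridian of $\Lambda$ in $S_i^*$ is a positive meridian of $\cL$ in both copies, so the two induced local systems on $S_i^*$ are isomorphic. Fixing an isomorphism, we obtain restriction maps
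\[
\res_i^0,\ \res_i^1\colon C_u(\cL)\to H^1(S_i^*;\F_u).
\]

\begin{definition}
A subspace $E\subset C_u(\cL)$ is \emph{matched} if there are $h_1,\dots,h_m\in\F^\times$ such that $\res_i^1=h_i\res_i^0$ on $E$ for all $i$. Let $\delta_u(\cL)$ be the largest dimension of a matched subspace.
\end{definition}

\begin{lemma}\label{lem:moves}
If $u^n=-1$ and $u\neq-1$, then $n$-moves preserve $\dim C_u$ and $\delta_u$.
\end{lemma}

\begin{proof}
By the Wirtinger relation, a half twist in two coherently oriented strands transforms the values of a cocycle on their meridians by the map
\[
(z_1,z_2)\longmapsto((1-u)z_1+uz_2,\ z_1)
\]
or its inverse. The eigenvalues $1$ and $-u$ are distinct $n$-th roots of unity, so the $n$-th power of this map is the identity. Thus the same cocycles on the outside of the ball of the move extend over the ball before and after the move, and they extend uniquely. This identifies the two spaces $C_u$ compatibly with all the restriction maps.
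\end{proof}

\begin{lemma}\label{lem:matched}
Let $\cL=\Lambda_k(T^k)$ be as in Construction~\ref{con:double}. Then $\dim C_u(\cL)\geq k\ell$. Moreover, there is a homomorphism $\theta\colon\pi_1(Y\smallsetminus\Lambda_0)\to\F^\times$, sending every positive meridian to $u$, such that
\[
\delta_u(\cL)\leq\dim H^1(Y\smallsetminus\Lambda_0;\F_\theta)+k\cdot\#\{j:\theta(\alpha_j)=1\}.
\]
\end{lemma}

\begin{proof}
Each split unknot adds a free generator to the link group, and hence adds one to $\dim C_u$. This proves the first assertion.

Let $E$ be a matched subspace of maximal dimension. The tangles of $T^k$ are boundary parallel, so $\pi_1(Y_0\smallsetminus\Lambda_k)$ surjects onto $\pi_1(S^3\smallsetminus\cL)$. Therefore restriction to $Y_0\smallsetminus\Lambda_k$ is injective on $E$. Extend the local system across each $S_i^*\times[0,1]$ using the scalar $h_i$. We obtain a character $\theta$ of $\pi_1(Y\smallsetminus\Lambda_k)$ that sends positive meridians to $u$. By the Mayer--Vietoris sequence, the restriction of every class in $E$ extends to a class in $H^1(Y\smallsetminus\Lambda_k;\F_\theta)$.

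Consider a loop encircling $I_a$ in a fiber of $\alpha_j\times D^2$. It bounds a disk in $S^3\smallsetminus\cL$, which passes around the end of a rectangle. So $\theta$ is trivial on this loop, and the extended classes vanish on it. Let $\pi$ be the quotient of $\pi_1(Y\smallsetminus\Lambda_k)$ by all these loops. We have shown that $\dim E\leq\dim H^1(\pi;\F_\theta)$.

Killing these loops turns the group of $(\alpha_j\times D^2)\smallsetminus\Lambda_k$ into the product of $\langle\alpha_j\rangle$ and a free group of rank $k$, and it kills $\partial D^2$. By van Kampen's theorem, $\pi$ is obtained from $\pi_0=\pi_1(Y\smallsetminus\Lambda_0)$ by adding meridians $\mu_{j,a}$ as generators and adding the relations $[\mu_{j,a},\alpha_j]=1$. A cocycle $z$ on $\pi$ therefore consists of a cocycle on $\pi_0$ and values $z(\mu_{j,a})$ satisfying
\[
(1-\theta(\alpha_j))\,z(\mu_{j,a})=(1-u)\,z(\alpha_j).
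\]
These values are determined by $z|_{\pi_0}$ unless $\theta(\alpha_j)=1$. The coboundaries form a one-dimensional space for both $\pi$ and $\pi_0$, and the inequality follows.
\end{proof}

\subsection{A genus bound}

The next proposition converts a shortage of matched classes into a lower bound on genus. The filling it produces works for all the listed balls and fields at once.

\begin{proposition}\label{prop:bound}
Let $K=\Lambda(T)$ be a knot and let $Q\geq2$ be an integer. There is a filling $T'$ such that $K'=\Lambda(T')$ is a knot with the following property.

Let $W'$ be a topological rational homology ball with boundary $S^3$, and let $c\geq1$ satisfy $cH_1(W')=0$. Let $\F$ be either a number field, or $\F_q$ for a prime $q\leq Q$ not dividing $c$. Let $u\in\F^\times\smallsetminus\{1\}$ be a $c$-th power. Then
\[
2\gt_{W'}(K')\geq\dim C_u(K)-\delta_u(K)-\delta_{u^{-1}}(K)-2e,
\]
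where $e=m$ if $\F$ is a number field and $e=0$ if $\F$ is finite.
\end{proposition}

We will use the following facts about the Cheeger--Gromov invariant $\rho(M,\phi)\in\mathbb R$ of a closed $3$-manifold $M$ and a homomorphism $\phi$ from $\pi_1(M)$ to a countable group. See \cite[Section 4]{CMP} for an overview.

\begin{enumerate}
\item[($\rho$1)] The invariant depends only on $M$ and $\ker\phi$. There is a constant $C_M$ such that $|\rho(M,\phi)|\leq C_M$ for all $\phi$ \cite{ChG}.

\item[($\rho$2)] Let $\F_0$ be $\Q$ or $\F_q$, and let $\Gamma=A\rtimes\Z$, where $A$ is a countable $\F_0$-vector space. If $X$ is a compact $4$-manifold with boundary $M$, and $\phi\colon\pi_1(M)\to\Gamma$ extends over $X$, then
\[
|\rho(M,\phi)|\leq2b_2(X;\F_0).
\]
Indeed, $\rho$ is the $L^2$-signature of $X$ minus its ordinary signature. The group $\Gamma$ is amenable and lies in Strebel's class $D(\F_0)$ \cite[Lemma 6.8]{CO}, \cite[Section 2.1]{Cha14}. So the second $L^2$-Betti number of $X$ over $\Gamma$ is at most $b_2(X;\F_0)$ \cite[Theorem 3.11]{Cha14}.

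\item[($\rho$3)] Write $M_K$ for the zero surgery on $K$. Suppose that $K'$ is obtained from $K$ by infection along an unlink $\{x_j\}$ using knots $J_j$, and let $f\colon M_{K'}\to M_K$ be the usual degree one map. Then
\[
\rho(M_{K'},\phi f_*)=\rho(M_K,\phi)+\sum_j\rho_j
\]
by \cite[Proposition 4.4]{CMP}. Here $\rho_j$ is the average of the Levine--Tristram signature of $J_j$ over the unit circle if $\phi(x_j)$ has infinite order, and over the $r$-th roots of unity if it has order $r$ \cite[Proposition 5.1]{COT}, \cite[Lemma 8.7]{CO}.
\end{enumerate}

The left-handed trefoil has signature $2$ at $e^{i\vartheta}$ for $\pi/3<\vartheta<5\pi/3$, and signature $0$ outside the closure of this arc. Its average over the circle, or over the $q$-th roots of unity for any prime $q$, is therefore at least $1$.

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
A class $\psi\in C_u(K)$ has a value $\psi(x)\in\F$ on each based loop $x$ having linking number zero with $K$. This value is additive in $x$. Conjugating $x$ multiplies it by a power of $u$, so its vanishing depends only on the free homotopy class of $x$.

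\smallskip
\emph{Step 1: the filling $T'$.}
For each $i$ such that $\Lambda$ meets $S_i$, choose positive meridians $\mu_0,\dots,\mu_w$ generating $\pi_1(S_i^*)$, and put $y_b=\mu_b\mu_0^{-1}$ for $1\leq b\leq w$. Since $u\neq1$, any cocycle can be normalized to vanish on $\mu_0$. Hence a class in $H^1(S_i^*;\F_u)$ is determined by its values on the $y_b$.

Call the elements $v\in\{0,\dots,Q-1\}^w$ \emph{test vectors}. For each of them, choose a curve in $\operatorname{int}B_i\smallsetminus T_i$ freely homotopic to $y_1^{v_1}\cdots y_w^{v_w}$. After crossing changes among these curves, they form an unlink in $B_i$. List the curves, for all $i$, as $x_1,x_2,\dots$.

Let $N_0$ be the size of a generating set of $\pi_1(S^3\smallsetminus K)$, and choose an integer $D>C_{M_K}+4N_0$. Infect along $x_j$ by the connected sum of $2^jD$ trefoils. Because the curves form unlinks, each $B_i$ is still a ball, and we obtain a new filling $T'$. The knot $K'$ results from $K$ by infection along the two copies $x_j^0,x_j^1$ of every $x_j$. The companions at $x_j^0$ and $x_j^1$ are mirror images, since the two copies of $B_i$ in $S^3$ have opposite orientations.

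\smallskip
\emph{Step 2: a $4$-manifold.}
Suppose that $K'$ bounds a locally flat surface $F\subset W'$ of genus $N$. As $\dim C_u(K)\leq N_0$, we may assume that $N\leq N_0$. The surface has a product neighborhood \cite[Section 9.3]{FQ}. Let $X_F$ be its exterior and let $\mu$ be its meridian. Since $H_2(W')$ is finite, there is an exact sequence
\[
0\to\Z\langle\mu\rangle\to H_1(X_F)\to H_1(W')\to0.
\]
Multiplication by $c$ thus defines a homomorphism $\omega\colon H_1(X_F)\to\Z$ with $\omega(\mu)=c$. A push-off of $F$ induces the zero framing on $K'$, because $\mu$ has infinite order.

Any integral cohomology class on $F$ is a multiple of the dual of a simple closed curve. We can therefore choose a handlebody $\mathcal H$ with boundary $F\cup D^2$ over which the restriction of $\omega$ to the push-off extends. Set
\[
X=X_F\cup_{F\times S^1}(\mathcal H\times S^1).
\]
Then $\partial X=M:=M_{K'}$, the map $\omega$ extends over $X$, and $\chi(X)=2N$.

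Let $\F_0$ be the prime field of $\F$. Since $c$ is invertible in $\F_0$, the space $H_1(X;\F_0)$ is one-dimensional and generated by $\mu$. Hence $H_3(X;\F_0)\cong H^1(X,M;\F_0)=0$, and
\[
b_2(X;\F_0)=2N.
\]

\smallskip
\emph{Step 3: counting classes.}
Use $\omega$ to define homology with coefficients in the principal ideal domain $R=\F_0[s^{\pm1}]$, so that $\mu$ acts by $s^c$. The infection curves have linking number zero with $K$, so $f$ identifies $H_1(M;R)$ with $H_1(M_K;R)$. This is a torsion module, since the Alexander polynomial has value $\pm1$ at $1$. Let $P$ and $I$ be the kernel and image of $H_1(M;R)\to H_1(X;R)$.

Write $u=\lambda^c$, and let $\F(\lambda^{\pm1})$ denote $\F$ with $s$ acting by $\lambda^{\pm1}$. For a finitely generated $R$-module $A$, put
\[
d_\pm(A)=\dim_\F\Hom_R(A,\F(\lambda^{\pm1})).
\]
These dimensions are subadditive in extensions and do not increase on passing to quotients. The longitude of $K$ lies in the second derived subgroup of its group, and $u\neq1$. So the universal coefficient theorem gives
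\[
C_{u^{\pm1}}(K)=\Hom_R(H_1(M;R),\F(\lambda^{\pm1}))
\ \supset\ E_\pm:=\Hom_R(I,\F(\lambda^{\pm1})).
\]
We claim that
\begin{equation}\label{eq:count}
\dim C_u(K)\leq2N+\dim E_++\dim E_-.
\end{equation}

Let $\overline P$ be $P$ with the action of $s$ inverted. By Poincar\'e duality, $\overline P$ is isomorphic to the image of $H^2(X;R)\to H^2(M;R)$. Consider the exact sequence
\[
0\to\Ext_R(H_1(X;R),R)\to H^2(X;R)\to\Hom_R(H_2(X;R),R)\to0.
\]
Its last term is free of rank at most $2N$, since $H_2(X;R)/(s-1)$ injects into $H_2(X;\F_0)$. The restriction to $M$ of its first term factors as
\[
\Ext_R(H_1(X;R),R)\twoheadrightarrow\Ext_R(I,R)\to\Ext_R(H_1(M;R),R),
\]
and $\Ext_R(I,R)\cong I$. Thus $\overline P$ has a submodule that is a quotient of $I$, modulo which it is generated by $2N$ elements. It follows that
\[
d_+(P)=d_-(\overline P)\leq d_-(I)+2N.
\]
Together with $\dim C_u(K)\leq d_+(P)+d_+(I)$, this proves \eqref{eq:count}.

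\smallskip
\emph{Step 4: the signature constraint.}
Let $\psi$ lie in $E_+$ or $E_-$. We claim that
\begin{equation}\label{eq:vanish}
\psi(x_j^0)=0\iff\psi(x_j^1)=0\qquad\text{for every }j.
\end{equation}
A cocycle representing $\psi$, together with linking number, defines a homomorphism $\phi\colon\pi_1(M_K)\to\F\rtimes\Z$. Choose a base point $*\in M$. Viewing $\psi$ as a map on $I$, we have
\[
\ker\psi\subset I\subset H_1(X;R)\subset H_1(X,*;R).
\]
Put $A=H_1(X,*;R)/\ker\psi$. Recording the class of the lift of a loop and its value under $\omega$ defines a homomorphism $\pi_1(X)\to A\rtimes\Z$. Its restriction to $\pi_1(M)$ has the same kernel as $\phi f_*$, namely the loops on which both $\omega$ and $\psi$ vanish. By ($\rho$1) and ($\rho$2), we obtain $|\rho(M,\phi f_*)|\leq4N$.

On the other hand, ($\rho$3) gives
\[
\rho(M,\phi f_*)=\rho(M_K,\phi)+D\sigma\sum_j2^j\eta_j.
\]
Here $\sigma\geq1$ is the average of the trefoil signature appropriate to the characteristic of $\F$. The coefficient $\eta_j$ is $\pm1$ if exactly one of $\psi(x_j^0)$ and $\psi(x_j^1)$ vanishes, and is $0$ otherwise. If some $\eta_j$ were nonzero, the sum would be a nonzero integer. We would then have $|\rho(M,\phi f_*)|\geq D-C_{M_K}>4N$, a contradiction. This proves \eqref{eq:vanish}.

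\smallskip
\emph{Step 5: proportionality.}
Let $E$ be $E_+$ or $E_-$, and fix a sphere $S_i$ that meets $\Lambda$. The other spheres impose no condition on matched subspaces. Define linear maps $F^0,F^1\colon\F^w\to E^*$ by
\[
F^\iota(v)(\psi)=\sum_bv_b\,(\res_i^\iota\psi)(y_b).
\]
By \eqref{eq:vanish}, the functionals $F^0(v)$ and $F^1(v)$ have the same kernel for each test vector $v$. So each is a nonzero multiple of the other. In particular, $F^0$ and $F^1$ have the same image.

Suppose that this image has dimension at least two. For each standard basis vector $v$ with $F^0(v)\neq0$, write $F^1(v)=h_vF^0(v)$. If $F^0(v)$ and $F^0(v')$ are independent, then the test vector $v+v'$ shows that $h_v=h_{v'}$. If they are dependent, compare both with a third basis vector whose image is off their common line. We conclude that $F^1=h_iF^0$ for some $h_i\in\F^\times$, that is, $\res_i^1=h_i\res_i^0$ on $E$.

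Suppose instead that the image has dimension at most one. If $\F$ is finite, then every vector is represented by a test vector. So $F^0$ and $F^1$ have the same kernel, and they are again proportional. If $\F$ is a number field, we pass to the annihilator of the image. This has codimension at most one in $E$, and both restrictions vanish on it.

Doing this for all $i$ produces a matched subspace of codimension at most $e$ in $E$. Hence $\dim E_\pm\leq\delta_{u^{\pm1}}(K)+e$, and \eqref{eq:count} completes the proof.
\end{proof}

We will apply the proposition with an element $u$ that is a $c$-th power but not a $p$-th power. Fix an odd integer $n_0\geq3$ such that every prime factor of $p$ divides $2n_0$.

\begin{lemma}\label{lem:roots}
Let $n'$ be an odd multiple of $n_0$. Suppose that the roots of unity in $\F$ form a cyclic group of order $2n'c$, with generator $\lambda$, and put $u=\lambda^c$. Then $u\neq\pm1$, and $u^n=-1$ for every odd multiple $n$ of $n'$. If $p\nmid c$, then $u$ is not a $p$-th power in $\F$.
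\end{lemma}

\begin{proof}
The first assertions hold because $u$ has order $2n'$. A $p$-th root of $u$ would be a root of unity $\lambda^b$, with $bp\equiv c\pmod{2n'c}$. If $p\nmid c$, some prime divides $p$ to a higher power than it divides $c$. This prime also divides $2n'c$ to a higher power than it divides $c$, so the congruence has no solution.
\end{proof}

The lemma applies with $n'=n_0$ to the cyclotomic field $\Q(e^{\pi i/(n_0c)})$. It also applies to $\F_q$, with $n'=(q-1)/2c$, for any prime
\begin{equation}\label{eq:prime}
q\equiv1+2n_0c\pmod{4n_0c}.
\end{equation}
Such primes exist by Dirichlet's theorem, and they do not divide $c$.

\subsection{Exact genera for spun lens spaces}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Choose primes $q_1$ and $q_p$ satisfying \eqref{eq:prime} for $c=1$ and $c=p$ respectively. Let $n$ be an odd common multiple of $(q_1-1)/2$ and $(q_p-1)/2p$, so that $n_0$ divides $n$. Let $K=\Lambda_k(T)$ be the knot of Proposition~\ref{prop:lens}(1). Let $K'$ be given by Proposition~\ref{prop:bound} with $Q=\max(q_1,q_p)$. Proposition~\ref{prop:lens}(2) provides the required upper bounds for $K'$.

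Let $(\F,u)$ be any pair with $u^n=-1$ and $u\neq\pm1$. The space $Y\smallsetminus\Lambda_0$ deformation retracts to the Heegaard torus $\partial\Omega\times\{0\}$. Every character $\theta$ in Lemma~\ref{lem:matched} is nontrivial, so $H^1(Y\smallsetminus\Lambda_0;\F_\theta)=0$. On this torus we have $\alpha=p\zeta+r'\mu$, where $\zeta$ is a longitude of $\Omega$, $\mu$ is a positive meridian of $\Lambda_0$, and $r'$ is prime to $p$. If $\theta(\alpha)=1$, then $u^{r'}$ is a $p$-th power, and hence so is $u$. The same reasoning applies to $u^{-1}$. Lemmas~\ref{lem:moves} and~\ref{lem:matched} now give
\[
\dim C_u(K)\geq pk,\qquad\delta_{u^{\pm1}}(K)\leq k,
\]
and they give $\delta_{u^{\pm1}}(K)=0$ if $u$ is not a $p$-th power.

We apply Proposition~\ref{prop:bound} three times, with $u$ as in Lemma~\ref{lem:roots}.
\begin{itemize}
\item For $W'=B^4$, take $c=1$ and $\F=\F_{q_1}$. This gives $2\gt_4(K')\geq pk$.
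\item For $W'=\Spin(L)^\circ$, take $c=p$ and $\F=\F_{q_p}$. This gives $2\gt_{W'}(K')\geq pk-2k$.
\item If $H_1(W')$ has no element of order $p$, let $c$ be its exponent, so that $p\nmid c$. Taking $\F=\Q(e^{\pi i/(n_0c)})$ gives $2\gt_{W'}(K')\geq pk-2$, since $m=1$.
\end{itemize}
Thus $K'$ has all the asserted properties. So does its connected sum with any ribbon knot.
\end{proof}

\subsection{Large gaps in every ball}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use the notation of Section~\ref{sec:any}, with $n=n_0$. For each large prime $k$, let $K=\Lambda_k'(T)$ be the knot of Proposition~\ref{prop:any}. Let $K'_k$ be obtained from it by Proposition~\ref{prop:bound} with $Q=2$. Then $g_W(K'_k)\leq\gamma_k$.

Given $W'$, let $c$ be the exponent of $H_1(W')$, so that $p\nmid c$. Take $\F=\Q(e^{\pi i/(n_0c)})$ and take $u$ as in Lemma~\ref{lem:roots}. We claim that no character $\theta\colon\pi_1(Y\smallsetminus\Lambda_0)\to\F^\times$ that sends all positive meridians to $u$ can satisfy $\theta(\alpha_j)=1$ for every $j$.

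The effect of the $j$-th $2$-handle on the fundamental group of the complement of $G_0$ is to kill $\alpha_j$, and the higher handles have no effect. So such a character would extend to a class in $H^1(V\smallsetminus G_0;\F^\times)$. The coboundary of this class in $H^2(V,V\smallsetminus G_0;\F^\times)$ is, up to sign, the Thom class tensored with $u$. By exactness,
\[
\mathrm{PD}[G_0]\otimes u=0
\quad\text{in}\quad
H^2(V)\otimes\F^\times\subset H^2(V;\F^\times).
\]
Now $H^2(V)\cong H_2(V,Y)\cong H_2(Z,Z_1)$. The map $H_2(Z)\to H_2(Z,Z_1)$ is injective, and its cokernel is free because it embeds in $H_1(Z_1)$. Hence $\varpi$ extends to a homomorphism $H^2(V)\to\Z/p\Z$ that sends $\mathrm{PD}[G_0]$ to $1$. It follows that $u$ is trivial in
\[
(\Z/p\Z)\otimes\F^\times=\F^\times/(\F^\times)^p.
\]
This contradicts Lemma~\ref{lem:roots} and proves the claim. The same argument applies to $u^{-1}$.

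Let $\beta$ be the size of a generating set of $\pi_1(Y\smallsetminus\Lambda_0)$. By the claim and Lemmas~\ref{lem:moves} and~\ref{lem:matched},
\[
\dim C_u(K)\geq k\ell,
\qquad
\delta_{u^{\pm1}}(K)\leq\beta+k(d-1).
\]
Proposition~\ref{prop:bound} therefore gives
\[
2\gt_{W'}(K'_k)\geq k\ell-2k(d-1)-2\beta-2m=2\gamma_k+2k+O(1),
\]
with an error term independent of $W'$. Since $\gamma_k\leq k\ell/2+O(1)$, we obtain
\[
\gt_{W'}(K'_k)\geq\Bigl(1+\frac1\ell\Bigr)g_W(K'_k)+\frac k2+O(1).
\]
The theorem follows on taking $\varepsilon=1/\ell$ and passing to a subsequence of the knots $K'_k$.
\end{proof}

Corollary~\ref{cor} follows by taking $p$ to be the exponent of $H_1(W)$.

\end{document}
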